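\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\bar s}
\newcommand{\bc}{\bar c}
\newcommand{\F}{{\cal F}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{AntiBRST symmetry and the classification of background gauges\\
in Yang-Mills theory and gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in which gauges antiBRST invariance generates the background field method. For any polynomial gauge-fixing function, the antiBRST symmetry of the action and its background gauge invariance in the presence of the BRST-antiBRST sources hold under exactly the same conditions: the function must obey the Wess-Zumino consistency condition, and the gauge parameter must define an invariant quadratic form. We solve these conditions for all linear gauges, of any order in derivatives and with position-dependent coefficients. In Yang-Mills theory the solutions include the background Coulomb and interpolating gauges, so that the correspondence is not confined to the $R_\xi$ gauges. In gravity the only solutions are Landau gauges of harmonic type, in which the background metric is itself a BRST-antiBRST source. For the other members of the standard covariant family, including the Feynman-de Donder gauge, we prove that no local modification of the antiBRST transformations is a symmetry of Einstein gravity in four or more dimensions.
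\end{abstract}

\maketitle

\section{Introduction}

The background field method (BFM)~\cite{BFM} fixes the gauge of the quantum fields while keeping a linearly realized local symmetry, under which external background fields also transform. The dependence on the background is controlled by giving it a BRST partner~\cite{Grassi}. The method is by now understood for a large class of theories~\cite{Barvinsky} and for non-linear gauges~\cite{GLS}.

The antiBRST symmetry $\bs$~\cite{anti,BTM} was developed independently, as were the sources for the variations $s\Phi$, $\bs\Phi$ and $s\bs\Phi$ of the fields~\cite{Sp2}. Binosi and Quadri~\cite{BQ} connected the two subjects. For SU(N) Yang-Mills theory in an $R_\xi$ gauge they showed that the source of $s\bs A$ is the background gauge field. They also extended to every $\xi$ the local antighost equation of~\cite{GHQ}. A recent review is~\cite{Binosi26}, and related local identities in Curci-Ferrari gauges had been found in~\cite{TW}.

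The range of validity of this correspondence has remained unclear. According to~\cite{BQ} it is peculiar to the $R_\xi$ gauges, and non-covariant background gauges destroy the antiBRST symmetry. Yet antiBRST transformations have been used in the Coulomb gauge without a background~\cite{URM}. In gravity the harmonic Landau gauge has long been known to have a large ghost symmetry~\cite{NO}. Gibbons, Higuchi and Lima~\cite{GHL} observed that the Landau gauge $\nabla^\mu h_{\mu\nu}=k\nabla_\nu h$ is antiBRST invariant on a curved background if $k=1/2$. Ref.~\cite{Faizal} asserts invariance for general $k$ and any gauge parameter.

These works test given gauges. Here we treat the gauge as the unknown, with the following results.
\begin{enumerate}
\item[(i)] For any polynomial gauge, the action is antiBRST invariant if and only if the BRST-antiBRST sources make it background gauge invariant.
\item[(ii)] All antiBRST invariant linear gauges are found for Yang-Mills theory with a compact simple group and arbitrary matter. They are background gauges, and many of them are non-covariant.
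\item[(iii)] The same problem is solved for gravity in $d\geq3$ dimensions. Only harmonic Landau gauges survive.
\item[(iv)] In the remaining standard covariant gauges of Einstein gravity, for $d\ge4$, the breaking cannot be removed by any local change of the transformations, even one that gives up nilpotency.
\end{enumerate}
The correspondence of~\cite{BQ} is one case of~(ii). Results (ii) and (iii) reduce to first cohomology groups of current algebras and of vector fields. Such groups are a classical subject~\cite{Fuks}, and we compute those we need by the standard methods. Result~(iv) uses the on-shell obstruction familiar from the Noether procedure~\cite{BH}, evaluated at complex three-point kinematics as in~\cite{BC}.

Section~\ref{sec:gf} gives the criterion for antiBRST invariance, and Section~\ref{sec:bfm} relates it to the BFM. The criterion is solved for Yang-Mills theory in Section~\ref{sec:ym} and for gravity in Section~\ref{sec:gr}. Section~\ref{sec:nogo} proves~(iv). The local antighost equation for all invariant linear gauges is derived in Section~\ref{sec:ag}. We conclude in Section~\ref{sec:concl}, and an Appendix contains the cohomological computation needed for gravity.

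\section{Gauge-fixings and antiBRST invariance\label{sec:gf}}

Let $S_0$ be an action invariant under gauge transformations $\delta_\epsilon$ that close on a Lie algebra and act affinely on the bosonic fields $\Phi$:
\be
[\delta_\epsilon,\delta_\zeta]=\delta_{[\epsilon,\zeta]};\qquad
\delta_\epsilon\Phi=\tau(\epsilon)-\rho_\epsilon\Phi .
\label{affine}
\ee
Here $\rho$ is a linear representation. Fermionic matter may be present in $S_0$ and plays no role below. In Yang-Mills theory $\delta_\epsilon A_\mu={\cal D}_\mu\epsilon=\partial_\mu\epsilon+[A_\mu,\epsilon]$. In gravity $\delta_\epsilon\Phi=\Lie_\epsilon\Phi$ is the Lie derivative, so that $\tau=0$, $\rho_\epsilon=-\Lie_\epsilon$ and
\be
[\epsilon,\zeta]^\mu=\zeta^\nu\partial_\nu\epsilon^\mu-\epsilon^\nu\partial_\nu\zeta^\mu .
\label{grbracket}
\ee
We write $\pr{J}{\Phi}$ for the integrated pairing of a source with a field, and define $\rho$ on sources by $\pr{\rho_\epsilon J}{\Phi}=-\pr{J}{\rho_\epsilon\Phi}$. Surface terms are dropped throughout.

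The ghost $c$, the antighost $\bc$ and the multiplier $b$ take values in the gauge algebra. In a condensed basis $e_i$ one has $c=c^ie_i$. Anticommuting components are pulled to the left in the order in which they appear, as in $[\bc,c]=\bc^ic^j[e_i,e_j]$. The BRST and antiBRST transformations are
\begin{align}
s\Phi&=\delta_c\Phi;& sc&=-\tfrac12[c,c];& s\bc&=b;& sb&=0,\nonumber\\
\bs\Phi&=\delta_{\bc}\Phi;& \bs\bc&=-\tfrac12[\bc,\bc];& \bs c&=-b-[\bc,c];& \bs b&=-[\bc,b],
\label{brst}
\end{align}
and they obey $s^2=\bs^2=\{s,\bs\}=0$.

By a \emph{gauge} we mean a pair $(\F,\Xi)$. The first member, $\F(\epsilon)=\epsilon^i\F_i[\Phi]$, is a local gauge-fixing function smeared with $\epsilon$. The second, $\Xi(\epsilon,\zeta)=\int\epsilon\,P\zeta$, is a symmetric form defined by a field-independent differential operator $P$. The gauge-fixed action is
\be
S=S_0+s\F(\bc)-\tfrac12\Xi(b,b).
\label{action}
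\ee
The $R_\xi$ gauges have $\F^a=\partial^\mu A^a_\mu$ and $P=\xi$.

Introduce the antisymmetric form
\be
W(\epsilon,\zeta)=\delta_\epsilon\F(\zeta)-\delta_\zeta\F(\epsilon)-\F([\epsilon,\zeta]).
\label{W}
\ee
From \Eq{brst} one finds
\be
\bs\F(\bc)=-\tfrac12\F([\bc,\bc])+\bc^i\bc^j\delta_i\F_j=\tfrac12W(\bc,\bc),
\ee
and therefore
\be
\bs S=-\tfrac12 sW(\bc,\bc)+\Xi([\bc,b],b)
=W(\bc,b)-\tfrac12\bc^i\bc^j\,sW_{ij}+\Xi([\bc,b],b).
\label{breaking}
\ee
The three terms in the last expression have different degrees in $b$ and cannot cancel each other. Hence \emph{the action is antiBRST invariant if and only if}
\be
W=0;\qquad \Xi([\epsilon,\zeta],\chi)+\Xi(\zeta,[\epsilon,\chi])=0 .
\label{criterion}
\ee

The first equation is the Wess-Zumino consistency condition~\cite{WZ}, imposed here on the gauge-fixing function. Its trivial solutions $\F(\epsilon)=\delta_\epsilon K$ give the familiar terms $s\bs K$ of~\cite{BTM}.

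A gauge is \emph{linear} if
\be
\F(\epsilon)=\ell(\epsilon)+\pr{\beta(\epsilon)}{\Phi},
\label{linear}
\ee
with $\ell$ local and field independent, and $\beta$ a linear differential operator. Their coefficients are arbitrary smooth functions of $x$. We assume no Lorentz invariance, color invariance or power counting. Separating the terms of degree one and zero in $\Phi$, the condition $W=0$ becomes
\begin{align}
\beta([\epsilon,\zeta])&=\rho_\epsilon\beta(\zeta)-\rho_\zeta\beta(\epsilon),
\label{cocycle}\\
\ell([\epsilon,\zeta])&=\pr{\beta(\zeta)}{\tau(\epsilon)}-\pr{\beta(\epsilon)}{\tau(\zeta)}.
\label{ell}
\end{align}
\Eq{cocycle} is a pointwise identity between differential operators, so it may be applied to constant or polynomial parameters. In \Eq{ell} it suffices that one parameter has compact support. A trivial solution $\F(\epsilon)=\pr{J}{\delta_\epsilon\Phi}$ has $\beta(\epsilon)=\rho_\epsilon J$.

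\section{AntiBRST sources and the BFM\label{sec:bfm}}

We now couple the non-linear variations to sources, in the manner of~\cite{BQ}. The non-vanishing transformations of the sources are
\be
sJ=\Omega;\quad \bs J=-\Phi^*;\qquad
s\,\wh c=c^\#;\quad \bs\,\wh c=-c^*;\qquad
s\,b^\#=\bc^\#,
\ee
where $\Omega$, $\Phi^*$, $\wh c$ and $b^\#$ anticommute. The tree-level vertex functional is
\be
\Gamma^{(0)}=S+s\bs\pr{J}{\Phi}-s\bs\pr{\wh c}{c}+s\pr{b^\#}{\bs\bc}.
\label{G0}
\ee
The added terms are annihilated by both $s$ and $\bs$. Expanding them gives
\be
\Gamma^{(0)}=S_0-\tfrac12\Xi(b,b)+\pr{\Phi^*}{s\Phi}+\pr{c^*}{sc}+s\Psi,
\label{G1}
\ee
with
\be
\Psi=\F_J(\bc)+\pr{\wh c}{\bs c}+\pr{b^\#}{\bs\bc};\qquad
\F_J(\epsilon)=\F(\epsilon)+\pr{J}{\delta_\epsilon\Phi}.
\label{FJ}
\ee
Thus the source $J$ of $s\bs\Phi$ shifts the gauge-fixing function by a trivial solution, which leaves $W$ unchanged.

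Consider any linear gauge, invariant or not. We define the background transformation $\wh\delta_\epsilon$ to act as $\delta_\epsilon$ on $\Phi$, as $-[\epsilon,\,\cdot\,]$ on $c$, $\bc$ and $b$, and on $J$ as
\be
\wh\delta_\epsilon J=-\beta(\epsilon)-\rho_\epsilon J .
\label{dJ}
\ee
The other sources transform homogeneously, contragrediently to the operators they multiply. With these rules $\wh\delta_\epsilon$ commutes with $s$.

By Eqs.~(\ref{linear}) and~(\ref{FJ}), the coefficient of $\Phi$ in $\F_J(\epsilon)$ is $-\wh\delta_\epsilon J$. It follows that
\be
\pr{\wh\delta_\epsilon J}{\delta_\zeta\Phi}=-\delta_\zeta\F_J(\epsilon).
\label{key}
\ee
Varying in turn $\Phi$, $J$ and $\bc$ we then obtain
\be
\wh\delta_\epsilon\F_J(\bc)=\bc^i\big\{\delta_\epsilon\F_J(e_i)-\delta_i\F_J(\epsilon)-\F_J([\epsilon,e_i])\big\}=W(\epsilon,\bc).
\ee
The remaining source terms in \Eq{G1} are invariant, so that
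\begin{align}
\wh\delta_\epsilon\Gamma^{(0)}&=sW(\epsilon,\bc)+\Xi([\epsilon,b],b),\nonumber\\
\bs\,\Gamma^{(0)}&=-\tfrac12 sW(\bc,\bc)+\Xi([\bc,b],b).
\label{main}
\end{align}
The part of the first line that is linear in $b$ equals $W(\epsilon,b)$. Each line therefore vanishes precisely when \Eq{criterion} holds.

We have shown that \emph{a linear gauge is antiBRST invariant if and only if the action with the BRST-antiBRST sources has the local, linearly realized invariance $\wh\delta_\epsilon$}. In that case \Eq{cocycle} says that \Eq{dJ} represents the gauge algebra. The source $J$ then transforms as a background field.

\subsection{Non-linear gauges\label{sec:nonlinear}}

The derivation of \Eq{main} used only that $\F$ is affine in a multiplet that transforms affinely. Suppose that $\F$ is a polynomial of degree $n$ in the fields with at most $r$ derivatives. Let ${\cal O}$ collect all monomials of degree $1,\dots,n$ with at most $r$ derivatives. Under Yang-Mills transformations and diffeomorphisms $\delta_\epsilon{\cal O}$ is again of the form~(\ref{affine}), with $\rho_\epsilon$ a differential operator. Moreover $\F$ is of the form~(\ref{linear}) in ${\cal O}$.

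Replacing $\pr{J}{\Phi}$ by $\pr{J}{{\cal O}}$ in \Eq{G0}, Eqs.~(\ref{key})--(\ref{main}) follow word for word. Thus \emph{antiBRST invariance and invariance under $\wh\delta_\epsilon$ are equivalent in every polynomial gauge}, once the BRST-antiBRST variations of ${\cal O}$ are given sources.

\section{Yang-Mills theory\label{sec:ym}}

Let the gauge group be compact and simple, with Lie algebra $\mathfrak k$, and let spacetime be $\mathbb R^d$. The fields $\Phi=(A_\mu,\phi)$ take values in a finite-dimensional representation $V$ of $\mathfrak k$. The real scalars transform as $\delta_\epsilon\phi=-\epsilon^aT^a\phi$, with $T^a$ antisymmetric. We solve \Eq{criterion} for linear gauges in four steps.

First, restrict \Eq{cocycle} to constant parameters $X,Y\in\mathfrak k$. Whitehead's lemma states that, for a semisimple algebra and a finite-dimensional representation, every solution is $\beta(X)=\rho_XJ$. We apply it at each point $x$. If $J$ is chosen without a singlet component it is unique and linear in $\beta$, hence smooth. After subtracting $\pr{J}{\delta_\epsilon\Phi}$ from $\F$ we may assume $\beta(X)=0$.

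Second, \Eq{cocycle} now gives $\beta([X,\zeta])=\rho_X\beta(\zeta)$. For any function $f$ we can thus write $\beta(fY)=\Lambda(f)Y$, where $\Lambda(f)$ is at each point an equivariant map from $\mathfrak k$ to $V^*$. Taking $\epsilon=fX$ and $\zeta=gY$ in \Eq{cocycle} yields
\be
\big\{\Lambda(fg)-f\Lambda(g)-g\Lambda(f)\big\}[X,Y]=0 .
\ee
Commutators span $\mathfrak k$, so $\Lambda$ is a derivation, $\Lambda(f)=\Lambda^\mu\partial_\mu f$. By Schur's lemma the components of $\Lambda^\mu$ dual to $A_\nu$ are multiples of the identity. We call them $-\gamma^{\mu\nu}(x)$, and find
\be
\F(\epsilon)=\ell(\epsilon)+\int\epsilon^a\,\partial_\mu\big(\gamma^{\mu\nu}A_\nu+y^\mu\phi\big)^a .
\ee
Here $y^\mu(x)$ is an equivariant map from the scalars to $\mathfrak k$. It vanishes unless there are adjoint scalars.

Third, \Eq{ell} reads
\be
\ell([\epsilon,\zeta])=2\int\gamma^{[\mu\nu]}\,\partial_\mu\epsilon^a\,\partial_\nu\zeta^a .
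\ee
A constant $\epsilon$ gives $\ell=0$. The equation then reduces to $\partial_\mu\gamma^{[\mu\nu]}=0$.

Fourth, invariance of $\Xi$ means $P[\epsilon,\zeta]=[\epsilon,P\zeta]$. For constant $\epsilon$ this makes $P$ proportional to the identity in color space. For general $\epsilon$ it gives $P(fg)=fP(g)$, so $P$ is multiplication by a function $\xi(x)$.

Conversely, the data so obtained satisfy all the conditions. Restoring $J=(J^\nu,j)$, we conclude that \emph{the antiBRST invariant linear gauges of Yang-Mills theory are exactly}
\be
\F^a_J=\partial_\mu\big(\gamma^{\mu\nu}A_\nu+y^\mu\phi\big)^a-({\cal D}_\nu J^\nu)^a-j^{\rm T}T^a\phi;\qquad
\partial_\mu\gamma^{[\mu\nu]}=0;\qquad P=\xi(x).
\label{ymall}
\ee

\subsection{Non-covariant background gauges}

In these gauges \Eq{dJ} becomes
\be
\wh\delta_\epsilon J^\nu=\gamma^{\mu\nu}\partial_\mu\epsilon+[J^\nu,\epsilon];\qquad
\wh\delta_\epsilon j=(y^\mu)^{\rm T}\partial_\mu\epsilon-\epsilon^aT^aj .
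\ee
If $\gamma^{\mu\nu}$ is invertible, the sources can be parametrized without loss of generality as
\be
J^\nu=\gamma^{\mu\nu}\wh A_\mu;\qquad j=(y^\mu)^{\rm T}\wh A_\mu+m\wh\phi ,
\label{ident}
\ee
with $m$ a non-zero constant. Then $\wh A$ transforms as a connection and $\wh\phi$ as $\phi$. Setting $Q=A-\wh A$ and using $\partial_\mu\gamma^{[\mu\nu]}=0$, \Eq{ymall} takes the form
\be
\F^a_J=\Big[\wh{\cal D}_\mu\big(\gamma^{\mu\nu}Q_\nu+y^\mu\phi\big)+\gamma^{\mu\nu}\wh F_{\mu\nu}\Big]^a
-m\,\wh\phi^{\,\rm T}T^a(\phi-\wh\phi),
\label{ymbfm}
\ee
where $\wh{\cal D}$ and $\wh F$ are built from $\wh A$. If $\gamma$ is degenerate one writes $J^\nu=\gamma^{\mu\nu}\wh A_\mu+N^\nu$, which adds $-{\cal D}_\nu N^\nu$ to \Eq{ymbfm}. The source $N$ transforms homogeneously, and $N=0$ is preserved by $\bs$ at vanishing antifields.

The choice $\gamma^{\mu\nu}=\eta^{\mu\nu}$, $y=0$ and constant $\xi$ gives the background $R_\xi$ and 't~Hooft gauges of~\cite{BQ}. The choice $\gamma^{\mu\nu}={\rm diag}(\lambda,-1,\dots,-1)$ gives
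\be
\F_J=\lambda\,\wh{\cal D}_0Q_0-\wh{\cal D}_iQ_i .
\ee
These are the background versions of the interpolating gauges~\cite{BZ}, with the Coulomb gauge at $\lambda=0$. Hence \emph{the background Coulomb and interpolating gauges are antiBRST invariant for every $\xi$, and their background field is a BRST-antiBRST source}. The restriction to $R_\xi$ gauges stated in~\cite{BQ} does not hold.

The breaking described there does occur in the background axial gauge $\F=n^\mu Q_\mu$, which is absent from \Eq{ymall}. Lorentz covariance is not sufficient either, since \Eq{ymall} excludes covariant gauges with higher derivatives in $\F$ or with derivatives in $P$.

\section{Gravity\label{sec:gr}}

In gravity the notion of a linear gauge depends on the field variable. We allow any of the densities
\be
\Phi_{\mu\nu}=|g|^{\omega/2}g_{\mu\nu}\quad(\sigma=1);\qquad
\Phi^{\mu\nu}=|g|^{\omega/2}g^{\mu\nu}\quad(\sigma=-1),
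\ee
with $2\sigma+\omega d\neq0$, so that $\Phi$ determines the metric. Spacetime is any manifold of dimension $d\ge3$, and $S_0$ is any diffeomorphism invariant action.

Appendix~\ref{app} proves that every solution of \Eq{cocycle} is $\beta(\epsilon)=-\Lie_\epsilon J$, for a unique symmetric tensor density $J$. It also proves that $\ell$ and any invariant $\Xi$ vanish. Therefore \emph{the antiBRST invariant linear gauges of gravity are exactly}
\be
\F_J(\epsilon)=\pr{J}{\Lie_\epsilon\Phi};\qquad \Xi=0 .
\label{grall}
\ee
Unlike in Yang-Mills theory, there is no gauge parameter and no gauge-fixing term apart from the source term. The whole gauge-fixing and ghost action is $\pr{J}{s\bs\Phi}$.

To recognize these gauges, set
\be
J^{\mu\nu}=-\tfrac12|\wh g|^{(1-\omega)/2}\,\wh g^{\mu\nu}\quad(\sigma=1);\qquad
J_{\mu\nu}=\tfrac12|\wh g|^{(1-\omega)/2}\,\wh g_{\mu\nu}\quad(\sigma=-1).
\label{Jg}
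\ee
Every non-degenerate $J$ arises in this way from a unique metric $\wh g$.\footnote{The exception is the weight with $(1-\omega)d=2\sigma$, for which \Eq{Jg} depends only on the conformal class of $\wh g$. The formulas below remain valid in that case.} \Eq{dJ} is the usual transformation $\wh\delta_\epsilon\wh g=\Lie_\epsilon\wh g$.

Write $\Phi=|\wh g|^{\omega/2}(\wh g+H)$, move indices with $\wh g$, and let $\nabla$ be its Levi-Civita connection. The trace $H=H^\mu{}_\mu$ varies as
\be
\delta_\epsilon H=\epsilon^\mu\nabla_\mu H+2\sigma H^{\mu\nu}\nabla_\mu\epsilon_\nu+(\omega H+2\sigma+\omega d)\,\nabla\!\cdot\!\epsilon .
\label{dH}
\ee
Since $\F_J(\epsilon)=-\frac\sigma2\int|\wh g|^{1/2}\delta_\epsilon H$, an integration by parts gives
\be
\F_J(\epsilon)=\int|\wh g|^{1/2}\epsilon^\nu\big(\nabla^\mu H_{\mu\nu}-k_*\nabla_\nu H\big);\qquad
k_*=\frac{\sigma(1-\omega)}2 .
\label{kstar}
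\ee
For $\Phi=g_{\mu\nu}$ this is the de Donder condition $k_*=1/2$, whose invariance was noticed in~\cite{GHL}. For $\Phi=\tilde g^{\mu\nu}\equiv|g|^{1/2}g^{\mu\nu}$ it is the harmonic condition $\nabla_\mu\tilde g^{\mu\nu}=0$. \Eq{grall} shows that antiBRST invariance alone produces the background metric and selects these conditions among all linear ones.

\subsection{Coupling to Yang-Mills fields}

Now add a gauge field as in Section~\ref{sec:ym}, and consider a gauge linear in $A$ and in the metric variable. Let $\beta_A$ be the component of $\beta$ dual to $A$. After subtracting a trivial solution, Section~\ref{sec:ym} gives $\beta_A^\nu(\epsilon)=-\gamma^{\mu\nu}\partial_\mu\epsilon$ for color parameters $\epsilon$. For a vector field $\zeta$ one has $[\zeta,\epsilon]=-\Lie_\zeta\epsilon$, and \Eq{cocycle} reads
\be
\beta_A(\Lie_\zeta\epsilon)=\Lie_\zeta\beta_A(\epsilon)+[\epsilon,\beta_A(\zeta)] .
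\ee
A constant $\epsilon$ gives $\beta_A(\zeta)=0$. The equation then requires $\Lie_\zeta\gamma^{\mu\nu}=0$ for all $\zeta$. So $\gamma$ is a constant $\mathfrak{sl}(d)$ invariant two-index tensor, and it vanishes for $d\ge3$. Thus \emph{in the presence of dynamical gravity, no linear gauge whose Yang-Mills gauge-fixing function contains a derivative of $A$ is antiBRST invariant}.

The correspondence is recovered in a non-linear gauge. The multiplet ${\cal O}=(\tilde g^{\mu\nu},\,\tilde g^{\mu\nu}A_\nu,\,\tilde g^{\mu\nu}A^a_\mu A^a_\nu)$ transforms linearly, so Section~\ref{sec:nonlinear} applies with $\F=\Xi=0$. If the last component $z$ of the source does not vanish, completing the square gives
\be
\pr{J}{{\cal O}}=\int\tilde g^{\mu\nu}\Big[\wh g_{\mu\nu}+z\,(A-\wh A)^a_\mu(A-\wh A)^a_\nu\Big].
\ee
Both backgrounds are again BRST-antiBRST sources. The Yang-Mills gauge condition is $\wh{\cal D}_\mu(z\,\tilde g^{\mu\nu}Q_\nu)=0$.

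\section{Obstruction to a modified antiBRST symmetry\label{sec:nogo}}

So far $\bs$ has been given by \Eq{brst}. One could hope to repair the other gravitational gauges by changing its non-linear terms. We show that this is impossible.

Take Einstein gravity without a cosmological constant in $d\geq4$, expanded around flat space, in the standard family of gauges
\be
\F_\nu=\partial^\mu H_{\mu\nu}-k\,\partial_\nu H;\qquad
\Xi(b,b)=\xi\int b^\mu b_\mu;\qquad \kappa\equiv k-k_* .
\label{family}
\ee
The linearized metric $h_{\mu\nu}$ is defined by $H_{\mu\nu}=\sigma h_{\mu\nu}+\frac\omega2\eta_{\mu\nu}h$. In terms of it, the gauge-fixing function and the free ghost operator are
\be
\F_\nu=\sigma(\partial^\mu h_{\mu\nu}-k'\partial_\nu h);\qquad
M_{\mu\nu}=\sigma(\eta_{\mu\nu}\Box+a\,\partial_\mu\partial_\nu),
\ee
with $k'=k(1+\sigma\omega d/2)-\sigma\omega/2$ and $a=1-2k'$. We assume $a\ne-1$, as otherwise the ghost propagator does not exist.

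Expand $S=S_2+S_3+\cdots$ in powers of $(H,b,c,\bc)$. The Euler-Lagrange expressions $E_I$ of $S_2$ are, up to signs, $Mc$, $M\bc$ and
\be
E_b=\F-\xi b;\qquad
E_{h\,\mu\nu}=C\,G_{\mu\nu}(h)-\sigma\big(\partial_{(\mu}b_{\nu)}-k'\eta_{\mu\nu}\partial\!\cdot\! b\big).
\label{eom}
\ee
Here $C\neq0$ is a constant, and $G$ is the gauge invariant Fierz-Pauli operator
\be
G_{\mu\nu}(h)=\Box h_{\mu\nu}-2\partial_{(\mu}\partial^\rho h_{\nu)\rho}+\partial_\mu\partial_\nu h
-\eta_{\mu\nu}(\Box h-\partial^\rho\partial^\lambda h_{\rho\lambda}).
\ee

We first compute the breaking of the standard symmetry. One has $\F(\epsilon)=\F_J(\epsilon)+\kappa\int H\,\partial\!\cdot\!\epsilon$, and only the second term contributes to $W$. Insert \Eq{dH} into \Eq{W}. The terms proportional to $(\partial\!\cdot\!\epsilon)(\partial\!\cdot\!\zeta)$ cancel by antisymmetry. After an integration by parts, the transport terms cancel against the bracket term. What remains is\footnote{For $\Phi=g_{\mu\nu}$ this structure appears in Eq.~(4.8) of~\cite{GHL}.}
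\be
W(\epsilon,\zeta)=2\sigma\kappa\int H^{\mu\nu}\big[(\partial\!\cdot\!\zeta)\,\partial_\mu\epsilon_\nu-(\partial\!\cdot\!\epsilon)\,\partial_\mu\zeta_\nu\big].
\label{Wgr}
\ee
From \Eq{grbracket} one also has
\be
\Xi([\bc,b],b)=\xi\int\Big(b^\mu b^\nu\partial_\mu\bc_\nu+\tfrac12\,b^2\,\partial\!\cdot\!\bc\Big).
\label{Xigr}
\ee
The breaking~(\ref{breaking}) thus starts with a cubic term $\Delta$. Splitting $\bs=\bs_1+\bs_2$ into its linear and quadratic parts,
\be
\bs_1S_2=0;\qquad \bs_1S_3+\bs_2S_2=\Delta .
\label{Delta}
\ee

Now let $\bs'=\bs'_1+\bs'_2+\cdots$ be any odd symmetry of $S$ with ghost number $-1$. We assume that $\bs'_n$ maps each field to a polynomial of degree $n$ in the fields and their derivatives, with constant coefficients. Our only further assumption is
\be
\bs'_1h_{\mu\nu}=\partial_\mu\bc_\nu+\partial_\nu\bc_\mu .
\label{lead}
\ee

The difference $Z=\bs_1'-\bs_1$ is a linear symmetry of $S_2$ with $ZH=0$. Ghost number gives $Z\bc=0$ and $Zb=B\bc$ for some differential operator $B$. The condition $ZS_2=0$ is then
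\be
M\,Zc=-B^\dagger E_b .
\label{Z}
\ee
The symbol of the map $(H,b)\mapsto E_b$ is onto at every complex momentum $p\neq0$. Indeed, if $p_{(\mu}\epsilon_{\nu)}=k\,\eta_{\mu\nu}\,p\!\cdot\!\epsilon$, a comparison of ranks shows that both sides vanish, so $\epsilon=0$. Multiplying \Eq{Z} by a right inverse of this symbol near $p$, we see that the rational matrix $R=M^{-1}B^\dagger$ is regular for $p\ne0$. The poles of a rational function form a hypersurface, so $R$ is a polynomial. Hence $Zc=-RE_b$ and $Zb=R^\dagger M\bc$ both vanish with the free field equations.

At cubic order the invariance of $S$ reads $(\bs_1+Z)S_3+\bs_2'S_2=0$. Together with \Eq{Delta} this gives
\be
\Delta=(\bs_2-\bs_2')S_2-ZS_3=\sum_I\int Y^IE_I ,
\label{trivial}
\ee
with $Y^I$ local and quadratic in the fields.

In momentum space \Eq{trivial} is a polynomial identity. It may therefore be tested on a sum of three waves $e^{p_r\cdot x}$ with complex momenta and $p_1+p_2+p_3=0$, keeping the term linear in each wave. Since $d\geq4$, we can choose complex vectors $u,\bar u,v,\bar v$ with
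\be
u\cdot\bar u=v\cdot\bar v=1,
\ee
and all their other scalar products equal to zero. For general $k$ and $\xi$ the propagators have higher poles, and exact plane-wave solutions do not suffice. We use instead waves that solve the free equations up to terms of order $(p^2)^2$.

\subsection{Three-ghost sector}

Set $H=b=0$, and take
\be
\bc=\theta_1\epsilon_1e^{p_1\cdot x}+\theta_2\epsilon_2e^{p_2\cdot x};\qquad
c=\theta_3\epsilon_3e^{p_3\cdot x},
\ee
with anticommuting $\theta_r$. For a complex parameter $t$ choose
\begin{align}
p_1&=u;& p_3&=v+\tfrac t2\bar u;& p_2&=-p_1-p_3,\nonumber\\
\epsilon_1&=\bar v;& \epsilon_3&=\bar u;& \epsilon_2&=(1+a)\,t\,\bar u+a\,p_2 .
\end{align}
Waves 1 and 3 are null and transverse, so $M$ annihilates them. For wave 2 one has $p_2^2=t$ and $p_2\cdot\epsilon_2=-t$, whence $M\epsilon_2=\sigma(1+a)\,t^2\,\bar u$. The right-hand side of \Eq{trivial} is therefore divisible by $t^2$.

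On the left-hand side only the term $-\frac12\bc^i\bc^j sW_{ij}$ of \Eq{breaking} contributes. By \Eq{Wgr}, the coefficient of $\theta_1\theta_2\theta_3$ is
\be
-2\kappa\,(p_2\cdot\epsilon_2)\big[(p_1\cdot p_3)(\epsilon_1\cdot\epsilon_3)+(p_3\cdot\epsilon_1)(p_1\cdot\epsilon_3)\big]=2\kappa\,t .
\ee
This is divisible by $t^2$ only if $\kappa=0$.

\subsection{Multiplier sector}

With $\kappa=0$ the breaking $\Delta$ is given by \Eq{Xigr}. Consider a momentum $p$ with $p^2=t$, and vectors $w$, $n$ with $p\cdot w=n\cdot w=0$ and $p\cdot n=1$. The tensor $\chi_{\mu\nu}=2w_{(\mu}n_{\nu)}$ is traceless and obeys $p^\mu\chi_{\mu\nu}=w_\nu$. Hence $G_{\mu\nu}(\chi)=t\chi_{\mu\nu}-2p_{(\mu}w_{\nu)}$. Substituting in \Eq{eom}, the wave with amplitudes
\be
b_\mu=t\,w_\mu;\qquad
h_{\mu\nu}=-\frac{\sigma t}{2C}\,\chi_{\mu\nu}+2\sigma\Big(\xi+\frac1{2C}\Big)p_{(\mu}w_{\nu)}
\ee
has $E_b=0$ and $E_h=-\frac\sigma2t^2\chi$.

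We take $c=0$, two such waves, and an antighost wave with polarization $\epsilon_3$:
\begin{align}
p_1&=u+\tfrac{t_1}2(\bar u-\bar v);& w_1&=\bar v;& n_1&=\bar u,\nonumber\\
p_2&=v+\tfrac{t_2}2(\bar v-\bar u);& w_2&=u+\tfrac{t_2}2\bar v;& n_2&=\bar v,\nonumber\\
p_3&=-p_1-p_2;& \epsilon_3&=\bar u-\bar v. &&
\end{align}
Waves 1 and 2 meet the conditions above, with $p_r^2=t_r$. Moreover $p_3^2=p_3\cdot\epsilon_3=0$, so that $M\bc=0$. Every term on the right-hand side of \Eq{trivial} is thus divisible by $t_1^2$ or by $t_2^2$. The left-hand side is
\be
\xi\,t_1t_2\big[(w_1\cdot p_3)(w_2\cdot\epsilon_3)+(w_2\cdot p_3)(w_1\cdot\epsilon_3)\big]=-\xi\,t_1t_2 ,
\ee
which forces $\xi=0$.

For $\kappa=\xi=0$ the standard $\bs$ is a symmetry. We have proved that \emph{Einstein gravity in the gauge~(\ref{family}) has a local symmetry of ghost number $-1$ with the leading term~(\ref{lead}) if and only if $\xi=0$ and $k=k_*$}.

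The proof did not use nilpotency, anticommutation with $s$, or Lorentz invariance of $\bs'$. Eliminating $b$ does not help, because a symmetry of the reduced action extends to $S$ by keeping $b-\F/\xi$ invariant. In particular the Feynman-de Donder gauge has no antiBRST symmetry, and the invariance for general $k$ and $\xi$ asserted in~\cite{Faizal} cannot hold.

\section{Local antighost equation\label{sec:ag}}

We return to an arbitrary linear gauge obeying \Eq{criterion}. Define an odd derivation $\bar{\cal G}_\epsilon$ by
\begin{align}
\bar{\cal G}_\epsilon c&=\epsilon;&
\bar{\cal G}_\epsilon b&=-[\epsilon,\bc];&
\bar{\cal G}_\epsilon b^\#&=\Xi(\epsilon,\,\cdot\,),\nonumber\\
\bar{\cal G}_\epsilon\Omega&=\wh\delta_\epsilon J;&
\bar{\cal G}_\epsilon c^\#&=\wh\delta_\epsilon\wh c;&
\bar{\cal G}_\epsilon\bc^\#&=\wh\delta_\epsilon b^\#,
\end{align}
and let it annihilate all other variables. One checks directly that $\bar{\cal G}_\epsilon\bs c=0$, and that $\{s,\bar{\cal G}_\epsilon\}=\wh\delta_\epsilon$ on each variable occurring in $\Psi$. As $\wh\delta_\epsilon\Psi=W(\epsilon,\bc)=0$, we get
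\be
\bar{\cal G}_\epsilon\,s\Psi=-s\,\Xi(\epsilon,\bs\bc)=-\Xi(\epsilon,[\bc,b]).
\ee
By the invariance of $\Xi$, this cancels the variation $\Xi([\epsilon,\bc],b)$ of the term $-\frac12\Xi(b,b)$. Only the antifield terms of \Eq{G1} are left:
\be
\bar{\cal G}_\epsilon\Gamma^{(0)}=-\pr{\Phi^*}{\delta_\epsilon\Phi}-\pr{c^*}{[\epsilon,c]} .
\label{AGE}
\ee
Thus \emph{a local antighost equation holds in all the gauges~(\ref{ymall}) and~(\ref{grall})}. For $\gamma^{\mu\nu}=\eta^{\mu\nu}$ it is the equation of~\cite{BQ}, up to conventions for the sources.

The operator $\bar{\cal G}_\epsilon$ acts affinely on the quantum fields, and the right-hand side of \Eq{AGE} is affine in them. The identity therefore passes to the vertex functional $\Gamma$ whenever the action principle holds without anomalous terms. This is the case in dimensional regularization~\cite{BM} for non-chiral theories with regular propagators.

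\subsection{Two-point ghost sector}

As an application, let $\Xi=0$ and set $\wh c=c^\#=b^\#=\bc^\#=0$. Denote by $\partial^\varphi_f$ the left derivative with respect to a variable $\varphi$ in the direction $f$. \Eq{G1} gives the $b$ equation and the ghost equation, which are also linear:
\be
\partial^b_\zeta\Gamma=\F_J(\zeta);\qquad
\partial^{\bc}_\zeta\Gamma=\partial^{\Phi^*}_{\wh\delta_\zeta J}\Gamma-\pr{\Omega}{\delta_\zeta\Phi}.
\ee
Applying $\partial^{\bc}_\zeta$ to \Eq{AGE} and using both, we find
\begin{align}
\partial^{\bc}_\zeta\partial^c_\epsilon\Gamma
&=\F_J([\epsilon,\zeta])-\pr{\wh\delta_\epsilon J}{\delta_\zeta\Phi}
+\partial^{\Omega}_{\wh\delta_\epsilon J}\partial^{\Phi^*}_{\wh\delta_\zeta J}\Gamma\nonumber\\
&=\delta_\epsilon\F_J(\zeta)+\partial^{\Omega}_{\wh\delta_\epsilon J}\partial^{\Phi^*}_{\wh\delta_\zeta J}\Gamma ,
\end{align}
where the last step uses \Eq{key} and $W=0$.

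The first term is the classical Faddeev-Popov operator. All radiative corrections are contained in $\Gamma_{\Omega\Phi^*}$, with one factor $\wh\delta J$ on each ghost leg. They vanish if either leg generates a symmetry of the background, such as a Killing vector. In the Yang-Mills Landau gauge this factorization is due to~\cite{GHQ}. The corresponding functions in the Landau-DeWitt gauge of gravity have recently been studied in~\cite{FM}. The derivation above covers these and all other invariant linear Landau gauges at once.

\section{Conclusions\label{sec:concl}}

The correspondence between antiBRST symmetry and the BFM found in~\cite{BQ} follows from \Eq{main}: the two symmetries are broken by the same quantities. Every antiBRST invariant polynomial gauge therefore acquires a background gauge invariance when the BRST-antiBRST sources are included.

A background gauge, on the other hand, need not be antiBRST invariant. Among linear gauges, Eqs.~(\ref{ymall}) and~(\ref{grall}) list all those that are. In Yang-Mills theory the list extends well beyond the $R_\xi$ gauges. In gravity it consists of one Landau gauge for each field variable and background. The gauge parameter is lost because the algebra of vector fields has no local invariant quadratic form, and Section~\ref{sec:nogo} shows that modifying the transformations does not restore it.

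We have not treated Abelian factors, reducible or open algebras, or gauges with quartic ghost couplings. For non-linear gauges we have given the criterion but no classification. At the quantum level we have discussed only the linear identities, and not the renormalization of the strict Coulomb gauge.

\appendix

\section{Cocycles of vector fields\label{app}}

In this Appendix $[\,,]_L$ is the usual Lie bracket, the opposite of \Eq{grbracket}, and $d\ge3$. \Eq{cocycle} reads
\be
\beta([\epsilon,\zeta]_L)=\Lie_\epsilon\beta(\zeta)-\Lie_\zeta\beta(\epsilon).
\label{A1}
\ee
The values of $\beta$ are symmetric tensor densities. Their fiber $E$ is the irreducible $\mathfrak{sl}(d)$ module $S^2U$ or $S^2U^*$, where $U=\mathbb R^d$. We first work in a coordinate ball centered at the origin.

\emph{Translations.} \Eq{A1} gives $\partial_\mu\beta(\partial_\nu)=\partial_\nu\beta(\partial_\mu)$. By the Poincar\'e lemma $\beta(\partial_\mu)=\partial_\mu J_1$. After subtracting $\Lie_\epsilon J_1$, the operator $\beta$ vanishes on constant vector fields. By \Eq{A1} it then commutes with translations, so it has constant coefficients.

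\emph{Linear vector fields.} On these $\beta$ takes constant values and defines a cocycle of $\mathfrak{gl}(d)$ in $E$. By Whitehead's lemma, subtracting $\Lie_\epsilon J_2$ with a constant $J_2$ makes it vanish on $\mathfrak{sl}(d)$. The dilatation $D=x^\mu\partial_\mu$ commutes with $\mathfrak{sl}(d)$. \Eq{A1} then shows that $\beta(D)$ is $\mathfrak{sl}(d)$ invariant, hence zero.

\emph{Higher degrees.} Now $\beta$ vanishes on all affine vector fields, so it commutes with their action. Restricted to homogeneous vector fields of degree $r\geq2$, the map $\zeta\mapsto\beta(\zeta)(0)$ is an $\mathfrak{sl}(d)$ intertwiner from $S^rU^*\otimes U$ to $E$. These maps determine $\beta$.

The module $S^rU^*\otimes U$ has two irreducible components. The divergence-free fields have Dynkin labels $(1,0,\dots,0,r)$, and the divergences form $S^{r-1}U^*$, with labels $(0,\dots,0,r-1)$. The labels of $E$ are $(2,0,\dots,0)$ or $(0,\dots,0,2)$. For $d\geq3$ the only match is $r=3$ with $E=S^2U^*$, that is
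\be
\beta(\zeta)_{\mu\nu}=\alpha\,\partial_\mu\partial_\nu(\partial\!\cdot\!\zeta).
\ee
Take $\epsilon=(x^2)^2\partial_1$ and $\zeta=(x^1)^2\partial_1$. Both are annihilated by $\beta$, whereas $\partial\!\cdot\![\epsilon,\zeta]_L=2(x^2)^2$. \Eq{A1} then forces $\alpha=0$. The original $\beta$ is thus $-\Lie_\epsilon J$ on the ball, with $J=-J_1-J_2$.

\emph{Gluing.} A density annihilated by all Lie derivatives is constant and $\mathfrak{sl}(d)$ invariant, so it vanishes if its fiber is $E$ or $U^*$. The local tensors $J$ therefore agree on overlaps and define a unique global $J$. The same remark gives $\ell=0$. Indeed, for $\tau=0$, \Eq{ell} says that the covector density defining $\ell$ is annihilated by all Lie derivatives.

\emph{The form $\Xi$.} The operator $P$ maps vector fields to covector densities of weight one. Invariance of $\Xi$ means that it commutes with all Lie derivatives. It thus has constant coefficients, and the argument above with $U^*$ in place of $E$, applied to all $r\ge0$, leaves only $(P\zeta)_\mu=\alpha'\partial_\mu(\partial\!\cdot\!\zeta)$. For $\zeta=(x^1)^2\partial_1$ one has $P[D,\zeta]_L=P\zeta$, while $\Lie_DP\zeta=(d+1)P\zeta$. Hence $\alpha'=0$ and $\Xi=0$.

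\begin{thebibliography}{99}

\bibitem{BFM} B.~S.~DeWitt, Phys.\ Rev.\ {\bf 162}, 1195 (1967); L.~F.~Abbott, Nucl.\ Phys.\ B {\bf 185}, 189 (1981).

\bibitem{Grassi} P.~A.~Grassi, Nucl.\ Phys.\ B {\bf 462}, 524 (1996).

\bibitem{Barvinsky} A.~O.~Barvinsky, D.~Blas, M.~Herrero-Valea, S.~M.~Sibiryakov and C.~F.~Steinwachs, JHEP {\bf 07}, 035 (2018).

\bibitem{GLS} B.~L.~Giacchini, P.~M.~Lavrov and I.~L.~Shapiro, ``Background field method and nonlinear gauges,'' arXiv:1906.04767.

\bibitem{anti} G.~Curci and R.~Ferrari, Phys.\ Lett.\ B {\bf 63}, 91 (1976); I.~Ojima, Prog.\ Theor.\ Phys.\ {\bf 64}, 625 (1980).

\bibitem{BTM} L.~Baulieu and J.~Thierry-Mieg, Nucl.\ Phys.\ B {\bf 197}, 477 (1982).

\bibitem{Sp2} L.~Alvarez-Gaum\'e and L.~Baulieu, Nucl.\ Phys.\ B {\bf 212}, 255 (1983); I.~A.~Batalin, P.~M.~Lavrov and I.~V.~Tyutin, J.\ Math.\ Phys.\ {\bf 31}, 1487 (1990).

\bibitem{BQ} D.~Binosi and A.~Quadri, ``AntiBRST symmetry and Background Field Method,'' Phys.\ Rev.\ D {\bf 88}, 085036 (2013), arXiv:1309.1021.

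\bibitem{GHQ} P.~A.~Grassi, T.~Hurth and A.~Quadri, Phys.\ Rev.\ D {\bf 70}, 105014 (2004).

\bibitem{Binosi26} D.~Binosi, ``Gauge Symmetry Beyond Perturbation Theory: BRST and anti-BRST Structure, Background Fields, and Infrared Dynamics of Yang--Mills Theory,'' arXiv:2603.15092.

\bibitem{TW} M.~Tissier and N.~Wschebor, ``Gauged supersymmetries in Yang-Mills theory,'' arXiv:0809.1880.

\bibitem{URM} S.~Upadhyay, S.~K.~Rai and B.~P.~Mandal, ``Off-shell nilpotent finite BRST/anti-BRST transformations,'' arXiv:1002.1373.

\bibitem{NO} N.~Nakanishi and I.~Ojima, {\it Covariant Operator Formalism of Gauge Theories and Quantum Gravity} (World Scientific, Singapore, 1990).

\bibitem{GHL} J.~Gibbons, A.~Higuchi and W.~C.~C.~Lima, ``Infrared problem in the Faddeev-Popov ghost propagator in perturbative quantum gravity in de Sitter spacetime,'' arXiv:2101.07268.

\bibitem{Faizal} M.~Faizal, ``BRST and Anti-BRST Symmetries in Perturbative Quantum Gravity,'' arXiv:1010.1143.

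\bibitem{Fuks} D.~B.~Fuks, {\it Cohomology of Infinite-Dimensional Lie Algebras} (Consultants Bureau, New York, 1986); P.~Zusmanovich, Linear Algebra Appl.\ {\bf 407}, 71 (2005).

\bibitem{BH} G.~Barnich and M.~Henneaux, Phys.\ Lett.\ B {\bf 311}, 123 (1993).

\bibitem{BC} P.~Benincasa and F.~Cachazo, ``Consistency conditions on the S-matrix of massless particles,'' arXiv:0705.4305.

\bibitem{WZ} J.~Wess and B.~Zumino, Phys.\ Lett.\ B {\bf 37}, 95 (1971).

\bibitem{BZ} L.~Baulieu and D.~Zwanziger, ``Renormalizable non-covariant gauges and Coulomb gauge limit,'' arXiv:hep-th/9807024.

\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun.\ Math.\ Phys.\ {\bf 52}, 11 (1977).

\bibitem{FM} J.~Frenkel and S.~Martins-Filho, ``Quantum gravity and matter fields in a general background gauge,'' arXiv:2603.23332; ``Quantum Gravity in the Landau background gauge,'' arXiv:2610.06564.

\end{thebibliography}

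\end{document}
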